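\documentclass{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Global approximation of CR functions]{Global approximation of CR
functions on almost every CR submanifold of $\mathbb{C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32V10, 32E30; Secondary 32V25, 32E20}


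\keywords{CR approximation, Baouendi--Treves theorem, Mergelyan property,
polynomial hull}

\begin{abstract}
We prove a global Baouendi--Treves theorem for almost every smooth generic
submanifold of $\C^n$, in every codimension $d$, $1\leq d\leq n-1$. On each
compact set, every CR function is a limit of functions holomorphic in an
ambient neighbourhood. The limits of entire functions are exactly the
functions that extend to the polynomial hulls, continuously and
holomorphically in the interior. Nothing is assumed about convexity, the
Levi form, or the shape of the defining equations. Among minimal
submanifolds, the exceptions lie on countably many Lipschitz hypersurfaces
in the space of embeddings. An explicit rational graph of finite type in
$\C^3$ shows that exceptions occur.
\end{abstract}

\maketitle

\section{Introduction}
Let $M\subset\C^n$ be a smooth submanifold which is generic, that is,
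$T_pM+iT_pM=\C^n$ for all $p\in M$. By the theorem of Baouendi and Treves
\cite{BT}, a CR function on $M$ is a limit of polynomials near each point.
For a large compact set $K\subset M$ there are two questions.
\begin{itemize}
\item[(A)] Is every CR function a uniform limit on $K$ of functions
holomorphic in neighbourhoods of $K$ in $\C^n$?
\item[(B)] Which CR functions are limits of entire functions?
\end{itemize}

Question (A) goes back to Nirenberg and Wells \cite{NW}. The answer is yes
for totally real manifolds and, by the work of Henkin, Kerzman and Lieb, for
boundaries of strictly pseudoconvex domains; see the survey \cite{FFW}.
Freeman \cite{Freeman}, Beatrous and Range \cite{BR}, and Dwilewicz and
Gauthier \cite{DG} obtained further cases under convexity hypotheses. The
answer is no for the boundary of the worm domain of Diederich and
Forn{\ae}ss \cite{DF}. The usual method of proof patches local approximants
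by solving $\bar\partial$ with uniform bounds, and such bounds can fail even
on pseudoconvex domains of finite type \cite{Du}.

As for (B), Boggess and Dwilewicz \cite{BD} proved that entire functions are
dense in the CR functions on hypersurface graphs. Boggess and Jupiter
\cite{BJ} reached higher codimension for the Bloom--Graham model graphs
$y_j=h_j(x_1,\ldots,x_{j-1},w)$ of polynomial growth, using a kernel adapted
to this triangular form. See \cite{Dw} for a survey. Each of these positive
results concerns a special class of manifolds. Here we answer both questions
for almost every manifold, in every codimension. We first say what ``almost
every'' means.

\begin{definition}
Let $1\leq d\leq n-1$. Fix a smooth, second countable manifold $N$ of
dimension $2n-d$, a smooth map $\varphi_0:N\to\C^n$ and a real linear
subspace $E\subset\C^n$. Let $\V=C^\infty(N,E)$, a separable Fr\'echet space
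under $C^\infty$ convergence on compact sets, and put
$\varphi_h=\varphi_0+h$ for $h\in\V$. A {\em piece} of $\varphi_h$ is a
generic submanifold $M=\varphi_h(U)$, where $U\subset N$ is open,
$\varphi_h|_U$ is an embedding, and $T_pM+E=\C^n$ for all $p\in M$.
\end{definition}

There are two main cases, and in both the last condition is automatic. If
$E=\C^n$, we are considering all smooth maps of $N$ into $\C^n$. If
$N=\R^d\times\C^{n-d}$, $\varphi_0$ is the inclusion and
$E=i\R^d\times\{0\}$, we are considering all smooth graphs of codimension
$d$. The condition that a neighbourhood of a given compact subset of $N$
parametrizes a piece is open in $\V$.

\begin{definition}
A closed set $Z\subset\V$ is {\em null} if there is a finite dimensional
subspace $V_0\neq0$ of $\V$, every translate of which meets $Z$ in a set of
Lebesgue measure zero. A set is {\em negligible} if it is covered by
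countably many closed null sets. A set $Z\subset\V$ is a {\em wall} if there
is a nonempty open cone $\mathcal{C}\subset\V$ such that
$h'-h\notin\mathcal{C}$ for all $h,h'\in Z$.
\end{definition}

The complement of a negligible set contains a dense $G_\delta$, and it is
prevalent in the sense of \cite{HSY}. The closure of a wall is a wall, and a
line with direction in $\mathcal{C}$ meets it at most once. Thus walls are
negligible. Geometrically, a wall is part of a Lipschitz graph over a
hyperplane of $\V$.

We write $\widehat{K}$ for the polynomial hull of a compact set $K$, and
$A(\widehat{K})$ for the continuous functions on $\widehat{K}$ which are
holomorphic in its interior. Our main result is the following.

\begin{theorem}\label{theorem:main}
For all $h\in\V$ outside a negligible set, every piece $M$ of $\varphi_h$ is
minimal, and the following statements hold for every compact $K\subset M$.
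\begin{itemize}
\item[(a)] Let $0\leq\ell<\infty$, and let $f$ be a CR function of class
$C^\ell$ on a neighbourhood of $K$ in $M$. Then there are functions $F_k$,
holomorphic in neighbourhoods of $K$ in $\C^n$, such that $F_k|_M\to f$
uniformly on $K$ with all derivatives of order at most $\ell$.
\item[(b)] Let $K'$ be a compact neighbourhood of $K$ in $M$. Then every
function in $A(\widehat{K'})$ is a uniform limit of polynomials on
$\widehat{K}$.
\end{itemize}
Moreover, the set of $h$ for which {\rm(a)} or {\rm(b)} fails on some
minimal piece is covered by countably many walls.
\end{theorem}

\begin{corollary}\label{corollary:entire}
Let $h$ lie outside this negligible set, and let $M$ be a piece of
$\varphi_h$.
\begin{itemize}
\item[(i)] A function $f$ on $M$ is a limit of entire functions, uniformly
on compact sets, if and only if $f|_K$ extends to an element of
$A(\widehat{K})$ for every compact $K\subset M$.
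\item[(ii)] If $M$ is compact, then the polynomials are dense in
$A(\widehat{M})$, the hull $\widehat{M}$ is the closure of its interior, and
the smooth CR functions on $M$ are dense in the continuous ones.
\end{itemize}
\end{corollary}

Part (a) is not a consequence of automatic holomorphic extension. If $M$ is
compact and $p\in M$ is farthest from the origin, then
$(|p|^2-\sum\bar p_jz_j)^{1/2}$ is a continuous CR function with no
holomorphic extension near $p$.

The exceptional set cannot be dropped, even for algebraic graphs of finite
type which satisfy the growth hypothesis of \cite{BJ}.

\begin{theorem}\label{theorem:example}
There is a generic graph
\[M=\{(x+iy,w)\in\C^2\times\C\,;\,y=h(x,w)\},\]
minimal at every point, with $h$ rational and smooth on $\R^2\times\C$ and
$Dh$ of polynomial growth, which has the following property. For some
compact $K\subset M$, some $C^\infty$ CR function on $M$ is not a uniform
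limit on $K$ of functions holomorphic near $K$.
\end{theorem}

\section{Outline of Proof}
We use neither a global kernel nor estimates for $\bar\partial$. The
mechanism is easiest to see for nested domains.

\begin{proposition}\label{proposition:levels}
Let $\rho$ be a continuous real function on a second countable complex
manifold $X$, with compact sublevel sets $K_t=\{\rho\leq t\}$. For all but
countably many $t$, every continuous function on $K_t$ which is holomorphic
on $\{\rho<t\}$ is a uniform limit of functions holomorphic near $K_t$.
\end{proposition}

\begin{proof}
Let $C_0(X)$ be the separable Banach space of continuous functions vanishing
at infinity. Let $S_t$ be the closed subspace of those functions whose
restriction to $K_t$ is such a limit. If $t$ is exceptional, Tietze's
theorem and a rescaling give $G_t\in C_0(X)$, holomorphic on $\{\rho<t\}$,
with $\dist(G_t,S_t)\geq1$. If $t<t'$ are both exceptional, then $G_{t'}$ is
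holomorphic near $K_t$. Hence $G_{t'}\in S_t$ and $\|G_t-G_{t'}\|\geq1$. By
separability, there are only countably many exceptional $t$.
\end{proof}

If $X=\C^n$ and $\rho$ is plurisubharmonic, then $K_t$ is polynomially
convex, and the approximants can be taken to be polynomials.

In higher codimension $M$ bounds no domain, and we need a substitute for
nesting. It comes from the wedges of Tumanov \cite{Tumanov}. In Section
\ref{section:wedge} we combine these local wedges into one wedge $W$ along
$K$. The small perturbations of $K$ which lie in $W$ include a truncated
open cone in $\V$. In Section \ref{section:extension} we extend a CR
function $f$ to $W$. This approximates $f$ by holomorphic functions, but on
the perturbed manifolds instead of on $M$. In Section \ref{section:fixing} a
separability argument transfers the approximation to $M$ itself, unless $h$
lies on one of countably many walls. The approximants on $M$ are then
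extensions of CR functions from {\em other} manifolds, whose wedges contain
$K$. Section \ref{section:minimal} removes the hypothesis of minimality, and
Section \ref{section:example} proves Theorem \ref{theorem:example}.

\section{A Global Wedge}\label{section:wedge}
Let $M$ be a smooth generic submanifold of $\C^n$ of codimension $d$, and
let $T^cM=TM\cap iTM$. Recall that $M$ is {\em minimal} at $p$ if no
submanifold $S\subset M$ through $p$ with $\dim S<\dim M$ satisfies
$T^c_qM\subset T_qS$ for all $q\in S$. We call $M$ minimal if this holds at
every point. Put
\[M(p,r)=\{q\in M\,;\,|q-p|\leq r\},\qquad X(p,r)=\widehat{M(p,r)}.\]
Radii are always taken so small that $M(p,r)$ is compact. The hull $X(p,r)$
lies in the closed ball of radius $r$ about $p$. We let $\rho$ denote an
$\R^d$-valued defining map for $M$ near $p$, and we set $\pi=d\rho_p$.

Besides the Oka--Weil theorem, we quote two results.
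\begin{itemize}
\item[(BT)] A CR function of class $C^\ell$ on $M$, $\ell\geq0$, is the
$C^\ell$ limit of holomorphic polynomials on a neighbourhood of any given
point of $M$ (\cite{BT}; see \cite[Theorem II.1.1]{BCH}).
\item[(T)] If $M$ is minimal at $p$ and $r>0$, then there are a
neighbourhood $O$ of $p$ in $\C^n$ and a nonempty open cone $C\subset\R^d$
such that the wedge $\{z\in O\,;\,\rho(z)\in C\}$ lies in $X(p,r)$. Indeed,
such a wedge is filled by small analytic discs attached to $M$
(\cite{Tumanov}; see \cite[Chapter VIII]{BER}).
\end{itemize}

For a compact set $X\subset\C^n$, let $\Gamma_p(X)$ be the cone of vectors
$v\in\C^n$ for which there is $\delta>0$ with
\begin{equation}\label{equation:direction}
q+t(v+e)\in X\quad\text{if }q\in M,\ |q-p|<\delta,\ 0\leq t<\delta,\
e\in\C^n,\ |e|<\delta.
\end{equation}
An equivalent condition is that, for some $\delta'>0$,
\begin{equation}\label{equation:criterion}
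z\in X\quad\text{if }|z-p|<\delta'\text{ and }
|\rho(z)-s\pi(v)|\leq\delta's\text{ for some }s\in[0,\delta').
\end{equation}
Indeed, $\rho(q+t(v+e))=t\pi(v)+t\,o(1)$ as $(q,t,e)\to(p,0,0)$, so
(\ref{equation:criterion}) implies (\ref{equation:direction}). Conversely,
for $z$ and $s$ as in (\ref{equation:criterion}) we have
$\rho(z-sv)=s\,o(1)$ as $\delta'\to0$. Near $p$ the distance to $M$ is at
most a constant times $|\rho|$. Thus $z=q+s(v+e)$ with $q\in M$ near $p$ and
$e$ small, and (\ref{equation:direction}) applies.

By (\ref{equation:direction}), the condition $v\in\Gamma_p(X)$ is open in
$(p,v)\in M\times\C^n$. By (\ref{equation:criterion}), $\Gamma_p(X)$ is
invariant under translation by $T_pM$.

The next lemma is a form of the edge-of-the-wedge theorem of Ayrapetyan and
Henkin \cite{AH}. We include a proof, since we need it for hulls.

\begin{lemma}\label{lemma:convex}
If $X$ is polynomially convex, then $\Gamma_p(X)$ is convex.
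\end{lemma}

\begin{proof}
Let $v_1,v_2\in\Gamma_p(X)$. It suffices to show that a positive multiple of
$v_1+v_2$ lies in $\Gamma_p(X)$. Since $M$ is generic, we may add tangent
vectors and assume that $v_j=i\tau_j$ with $\tau_j\in T_pM$. On the closed
half disc $D=\{|\zeta|\leq1,\ \im\zeta\geq0\}$ put
\[\mu(\zeta)=\frac{i-\zeta}{1-i\zeta},\qquad
A(\zeta)=\zeta\tau_1+\mu(\zeta)\tau_2.\]
We have $\im\mu(\zeta)=(1-|\zeta|^2)/|1-i\zeta|^2$, and $\mu(ia)=ia$ for
$a=\sqrt2-1$. Therefore $A(\pm1)\in T_pM$, $A(ia)=a(v_1+v_2)$, and
\begin{equation}\label{equation:normal part}
\pi(A(\zeta))=(\im\zeta)\,\pi(v_1)+(\im\mu(\zeta))\,\pi(v_2).
\end{equation}

Let $q\in M$, $t>0$ and $e\in\C^n$. Below, $o(1)$ refers to the limit
$(q,t,e)\to(p,0,0)$. Since $A(\pm1)\in T_pM$, there are vectors
$e_\pm=o(1)$ with $q+t(A(\pm1)+e_\pm)\in M$. Let $R$ be the $\C^n$-valued
polynomial of degree at most two with $R(\pm1)=e_\pm$ and $R(ia)=e$. Define
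\[\Phi=q+t(A+R):D\to\C^n.\]
The map $t^{-1}\rho\circ\Phi-\pi\circ A$ vanishes at $\pm1$, and its
differential is $o(1)$ uniformly on the convex set $D$. Hence
\begin{equation}\label{inequality:disc}
|\rho(\Phi(\zeta))-t\pi(A(\zeta))|\leq o(1)\,t\dist(\zeta,\{-1,1\}).
\end{equation}

On the diameter of $D$ we have $\im\zeta=0$ and
$\im\mu(\zeta)\geq\dist(\zeta,\{-1,1\})$. By (\ref{equation:normal part})
and (\ref{inequality:disc}), condition (\ref{equation:criterion}) applies to
$z=\Phi(\zeta)$ with $v=v_2$ and $s=t\im\mu(\zeta)$. On the semicircle we
have $\im\mu(\zeta)=0$ and $\im\zeta\geq\frac12\dist(\zeta,\{-1,1\})$, so it
applies with $v=v_1$ and $s=t\im\zeta$. Thus $\Phi(\partial D)\subset X$ for
all $(q,t,e)$ near $(p,0,0)$. The maximum principle gives
\[q+t\bigl(a(v_1+v_2)+e\bigr)=\Phi(ia)\in X.\]
Since $X$ is closed, this also holds for $t=0$.
\end{proof}

\begin{lemma}\label{lemma:wedge}
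Suppose that $M$ is minimal and that $T_pM+E=\C^n$ for all $p\in M$. Let
$K\subset M$ be compact and nonempty, and let $r>0$ be small. Then there are
a smooth, compactly supported map $v_0:M\to E$ and $\delta>0$ such that
$\max_K|v_0|\geq2\delta$ and, for every $q\in K$, the open set
\[W_q=\{q+t(v_0(q)+e)\,;\,0<t<\delta,\ e\in\C^n,\ |e|<\delta\}\]
is contained in $X(q,r)$.
\end{lemma}

\begin{proof}
Let $p\in K$. By (T), the cone $\Gamma_p(X(p,r/3))$ is nonempty. Being
invariant under translation by $T_pM$, it contains a vector $v_p\in E$.
Choose an open neighbourhood $U_p\subset M(p,r/3)$ of $p$ in $M$ such that
$v_p\in\Gamma_q(X(p,r/3))$ for all $q\in U_p$. Cover $K$ by finitely many
sets $U_{p_j}$, and take smooth functions $\chi_j\geq0$ with compact support
in $U_{p_j}$ and $\sum\chi_j=1$ on $K$. Put $v_0=\sum\chi_jv_{p_j}$.

Let $q\in K$. If $\chi_j(q)\neq0$, then $X(p_j,r/3)\subset X(q,2r/3)$. Lemma
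\ref{lemma:convex} therefore gives $v_0(q)\in\Gamma_q(X(q,2r/3))$. Since
$v_0$ is continuous,
\[q'+t(v_0(q')+e)\in X(q,2r/3)\subset X(q',r)\]
for all $q'\in K$ near $q$ and all small $t\geq0$ and $e$. By compactness,
one $\delta$ works for all of $K$. Finally, if $v_0$ vanishes on $K$, add to
it a small compactly supported $E$-valued map which does not. Decreasing
$\delta$ then preserves the inclusions and gives $\max_K|v_0|\geq2\delta$.
\end{proof}

\section{Extension to the Wedge}\label{section:extension}
Let $M$ and $K$ be as in Lemma \ref{lemma:wedge}. Let $\varphi:U\to M$ be a
diffeomorphism, and put $L=\varphi^{-1}(K)$.

\begin{lemma}\label{lemma:extension}
Let $f$ be a CR function of class $C^\ell$ on $M$. If $r$ is small enough,
and the sets $W_q$ are as in Lemma \ref{lemma:wedge}, then there is a
holomorphic function $F$ on $W=\bigcup_{q\in K}W_q$ with the following
property. Suppose that $\psi_k\to\varphi$ in $C^\infty(U,\C^n)$ and that
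$\psi_k(x)\in W_{\varphi(x)}$ for all $x\in L$. Then
$F\circ\psi_k\to f\circ\varphi$ uniformly on $L$, with all derivatives of
order at most $\ell$.
\end{lemma}

\begin{proof}
By (BT) and the compactness of $K$, we may choose $r$ so that for every
$q\in K$ there are polynomials $P_{q,\nu}$ converging to $f$ in $C^\ell$
near $M(q,3r)$. As $M$ is generic, each $\partial/\partial z_j$ acts on
holomorphic functions, along $M$, as a smooth complex vector field tangent
to $M$. Hence for $|\beta|\leq\ell$ the complex derivatives
$\partial^\beta P_{q,\nu}$ converge uniformly on $M(q,3r)$. They therefore
converge uniformly on $X(q,3r)$, to continuous functions $F_{q,\beta}$.

Let $q,q'\in K$ with $|q-q'|\leq2r$. Then $P_{q,\nu}-P_{q',\nu}\to0$
uniformly on $M(q',r)$, and so
\begin{equation}\label{equation:agree}
F_{q,0}=F_{q',0}\quad\text{on }X(q',r)\supset W_{q'}.
\end{equation}
If $W_q$ meets $W_{q'}$, then $|q-q'|\leq2r$. Thus the functions
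$F_{q,0}|_{W_q}$ define a single holomorphic function $F$ on $W$.

Fix $q\in K$, and let $x\in L$ satisfy $|\varphi(x)-q|\leq2r$. By
(\ref{equation:agree}), $\partial^\beta F=F_{q,\beta}$ on the open set
$W_{\varphi(x)}$. In local coordinates, the chain rule expresses each
derivative of $F\circ\psi_k$ at $x$ of order at most $\ell$ as a fixed
polynomial in the numbers $F_{q,\beta}(\psi_k(x))$ and the derivatives of
$\ps_k$ at $x$. Apply the chain rule also to $P_{q,\nu}\circ\varphi$, and let
$\nu\to\infty$. The corresponding derivative of $f\circ\varphi$ is seen to be
the same polynomial in the numbers $F_{q,\beta}(\varphi(x))$ and the
derivatives of $\varphi$. The functions $F_{q,\beta}$ are uniformly
continuous, so the asserted convergence is uniform for these $x$. Finitely
many $q$ suffice to cover $L$.
\end{proof}

\section{Fixing the Manifold}\label{section:fixing}
We now pass from the perturbed manifolds back to $M$. The following lemma is
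in the spirit of Fort's theorem on semicontinuous set-valued maps
\cite{Fort} and of Zaj\'{\i}\v{c}ek's covering argument for monotone
operators \cite{Zajicek}. No continuity in $h$ is assumed.

\begin{lemma}\label{lemma:walls}
Let $B$ be a separable Banach space, and for each $h\in\V$ let $S_h$ be a
closed subspace of $B$. Call $b\in B$ {\em accessible at $h$} if there is a
nonempty open cone $\mathcal{C}\subset\V$ such that
\[\dist(b,S_{h+v})\to0\quad\text{as }v\to0,\ v\in\mathcal{C}.\]
Then, for all $h$ outside a countable union of walls, every element
accessible at $h$ belongs to $S_h$.
\end{lemma}

\begin{proof}
Let $(b_k)$ be a dense sequence in $B$, and let $(O_i)$ be a countable base
of nonempty open sets of $\V$. Put $\mathcal{C}_i=\bigcup_{t>0}tO_i$. Every
nonempty open cone contains some $\mathcal{C}_i$. Let $Z_{ijk}$ be the set
of $h\in O_j$ such that
\[\dist(b_k,S_h)>2\quad\text{and}\quad\dist(b_k,S_{h'})<2\ \text{ for all }
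h'\in O_j\cap(h+\mathcal{C}_i).\]
Suppose that $h,h'\in Z_{ijk}$ and $h'-h\in\mathcal{C}_i$. Then the second
condition for $h$ contradicts the first condition for $h'$. Hence $Z_{ijk}$
is a wall.

Now let $b\notin S_h$ be accessible at $h$. We may assume that its cone is
some $\mathcal{C}_i$ and, after multiplying $b$ by a constant, that
$\dist(b,S_h)>3$. Choose $O_j\ni h$ so that $\dist(b,S_{h'})<1$ for all
$h'\in O_j\cap(h+\mathcal{C}_i)$, and choose $k$ with $\|b-b_k\|<1$. Then
$h\in Z_{ijk}$.
\end{proof}

\begin{lemma}\label{lemma:minimal case}
For all $h$ outside a countable union of walls, statements {\rm(a)} and
{\rm(b)} of Theorem \ref{theorem:main} hold on every minimal piece of
$\varphi_h$.
\end{lemma}

\begin{proof}
Fix a countable base of relatively compact open subsets of $N$, and let
$\mathcal{L}$ be the countable family of finite unions of their closures.
Between a compact subset of $N$ and any open set containing it there lies a
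member of $\mathcal{L}$. For $L\in\mathcal{L}$ and $\ell\geq0$ we define two
families of closed subspaces, for every $h\in\V$.
\begin{itemize}
\item[(1)] $B$ is the space of continuous sections over $L$ of the bundle of
$\ell$-jets of complex functions on $N$, with a supremum norm. $S_h$ is the
closure of the set of $\ell$-jets of the functions $F\circ\varphi_h$, with
$F$ holomorphic near $\varphi_h(L)$.
\item[(2)] $B=C_0(\C^n)$. $S_h$ consists of the functions which are uniform
limits of polynomials on the polynomial hull of $\varphi_h(L)$.
\end{itemize}
These spaces $B$ are separable. Apply Lemma \ref{lemma:walls} to each of the
countably many families, and let $h$ lie outside all the resulting walls.

Let $M=\varphi_h(U)$ be a minimal piece, and let $K\subset M$ be compact and
nonempty. For (a), shrink $U$ so that $f$ is defined on $M$. Choose
$L\in\mathcal{L}$ with $L\subset U$ and $K\subset\varphi_h(L)$. For (b),
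require also that $\varphi_h(L)$ lie in the interior of $K'$ relative to
$M$. Apply Lemma \ref{lemma:wedge} to the compact set $\varphi_h(L)$. For
(a), take $r$ as in Lemma \ref{lemma:extension}. For (b), take $r$ so that
$M(q,r)\subset K'$ for all $q\in\varphi_h(L)$. Let $W$ be the union of the
sets $W_q$.

Extend $v_0\circ\varphi_h|_U$ by zero to an element $v_1\in\V$, and consider
the open cone
\[\mathcal{C}=\{tv'\,;\,t>0,\ v'\in\V,\ \max\nolimits_L|v'-v_1|<\delta\}.\]
If $v=tv'\in\mathcal{C}$, then $\max_L|v|\geq t\delta$. So $t<\delta$ when
$v$ is close to $0$, and then
\begin{equation}\label{equation:pushed}
\varphi_{h+v}(x)\in W_{\varphi_h(x)}\quad\text{for all }x\in L.
\end{equation}

To prove (a), let $F$ be given by Lemma \ref{lemma:extension}. By
(\ref{equation:pushed}), $F$ is holomorphic near $\varphi_{h+v}(L)$. Thus
the jet of $F\circ\varphi_{h+v}$ belongs to the space $S_{h+v}$ of family
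(1). By Lemma \ref{lemma:extension}, this jet tends to that of
$f\circ\varphi_h$ as $v\to0$ in $\mathcal{C}$. The jet of $f\circ\varphi_h$
is therefore accessible at $h$, and so it belongs to $S_h$. This gives (a).

To prove (b), extend a given element of $A(\widehat{K'})$ to a function
$G\in C_0(\C^n)$. By (\ref{equation:pushed}), the compact set
$Y=\varphi_{h+v}(L)$ lies in the open set $W\subset\widehat{K'}$. For all
small $e\in\C^n$ we get
\[\widehat{Y}+e=\widehat{Y+e}\subset\widehat{K'}.\]
Hence $\widehat{Y}$ lies in the interior of $\widehat{K'}$, where $G$ is
holomorphic. By the Oka--Weil theorem, $G$ belongs to the space $S_{h+v}$ of
family (2), for all $v\in\mathcal{C}$ close to $0$. Thus $G$ is accessible
at $h$, and $G\in S_h$. Since $K\subset\varphi_h(L)$, this gives (b).
\end{proof}

\section{Minimality}\label{section:minimal}
The remaining step is a transversality argument of a familiar kind.

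\begin{lemma}\label{lemma:minimal}
The set of $h\in\V$ such that $\varphi_h$ has a nonminimal piece is
negligible.
\end{lemma}

\begin{proof}
We identify pieces with open subsets of $N$. Let
$\mathcal{N}\subset\V\times T^*N$ consist of the pairs $(h,\xi)$ such that
$\xi$ is a nonzero covector at a point of a piece $M$ of $\varphi_h$ which
annihilates all sections of $T^cM$ and all their iterated brackets. If $M$
is not minimal, a nonzero conormal to the submanifold $S$ in the definition
of minimality gives such a pair. Since $\V\times T^*N$ is second countable,
it suffices to show that each $(h_0,\xi_0)\in\mathcal{N}$ has a
neighbourhood in $\mathcal{N}$ whose projection to $\V$ lies in a closed
null set.

Choose complex affine coordinates $(z,w)\in\C^d\times\C^{n-d}$ in which the
base point of $\xi_0$ is the origin and the tangent space of the piece is
$\{\im z=0\}$. Use $x=\re z$ and $w$, pulled back by $\varphi_{h_0}$, as
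coordinates on $N$. Since $\xi_0$ annihilates $T^cM$, we have
$\xi_0=\sum c_l\,dx_l$ with $0\neq c\in\R^d$. Since $T_0M+E=\C^n$, there is
$e\in E$ with $\sum_{l\leq d}c_l\im e_l=1$.

Let $D_1,\ldots,D_n$ be the vector fields $\partial/\partial x_1,\ldots,
\partial/\partial x_d,\partial/\partial w_1,\ldots,\partial/\partial
w_{n-d}$. The matrix with columns $D_l\varphi_{h_0}$ is the identity at the
origin. So for $h$ near $h_0$ there is, near the origin, a unique complex
vector field
\[\Lambda_h=\frac{\partial}{\partial\bar w_1}+\sum_{l=1}^na_lD_l
\qquad\text{with}\qquad\Lambda_h\varphi_h=0.\]
Its coefficients are smooth functions of $d\varphi_h$, and its real and
imaginary parts are sections of the complex tangent bundle. Put
\[\Theta_j(h,\xi)=\bigl\langle\xi,(\ad\Lambda_h)^j\bar\Lambda_h\bigr\rangle,
\qquad\Theta=(\Theta_2,\ldots,\Theta_{2n+1})\in\C^{2n}.\]
Near $(h_0,\xi_0)$, the map $\Theta$ is a smooth function of $\xi$ and of a
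finite jet of $h$ at the base point of $\xi$. It vanishes on $\mathcal{N}$.

Let $j\geq2$, $\lambda\in\C$ and $g=\re(\lambda w_1\bar w_1^j)$, cut off
away from the origin. Put $T=\sum e_lD_l$. Solving the linear equations for
the $a_l$, we find
\[\Lambda_{h_0+ge}=\Lambda_{h_0}-\frac{\partial g}{\partial\bar w_1}\,T\]
up to terms vanishing to order $j+1$ at the origin. The bracket
$(\ad\Lambda_h)^m\bar\Lambda_h$ is a sum of products of derivatives of
coefficients, of total order $m$. Replacing $h_0$ by $h_0+ge$ therefore
leaves its value at the origin unchanged if $m<j$. If $m=j$, only the terms
in which all $j$ derivatives fall on one coefficient change. The change is
\[\partial_{\bar w_1}^{\,j}(-g_{w_1})\,\bar T
-\partial_{\bar w_1}^{\,j-1}\partial_{w_1}(-g_{\bar w_1})\,T
=\frac{j!\,\lambda}{2}\,(T-\bar T).\]
Thus $\Theta_j(\cdot,\xi_0)$ changes by $i\,j!\,\lambda$.

Let $V_0\subset\V$ be the real span of these perturbations $ge$, for
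$2\leq j\leq2n+1$. It has dimension $4n$. The derivative of $\Theta$ along
$V_0$ at $(h_0,\xi_0)$ is block triangular and invertible. It remains
invertible on a neighbourhood of $O\times Y$, where $O$ is a closed
neighbourhood of $h_0$ and $Y$ is a compact neighbourhood of $\xi_0$. The
set
\[Z=\{h\in O\,;\,\Theta(h,\xi)=0\text{ for some }\xi\in Y\}\]
is closed. For any $h\in\V$, the zeros of $\Theta$ in $(h+V_0)\times T^*N$
which lie in that neighbourhood form a manifold of dimension $2\dim N<4n$.
Its projection has measure zero in $h+V_0$. Hence $Z$ is null.
\end{proof}

Lemmas \ref{lemma:minimal case} and \ref{lemma:minimal} together prove
Theorem \ref{theorem:main}.

\begin{proof}[Proof of Corollary \ref{corollary:entire}]
A sequence of entire functions which converges uniformly on $K$ converges
uniformly on $\widehat{K}$, and its limit lies in $A(\widehat{K})$. This is
one half of (i). The other half follows from (b), applied to an exhaustion
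of $M$.

For (ii), take $K=K'=M$ in (a) and (b). This gives both density statements.
Let $\Omega$ be the interior of $\widehat{M}$. By (T),
$M\subset\overline\Omega$. The function $\dist(\cdot,\Omega)$ belongs to
$A(\widehat{M})$, so it is a uniform limit of polynomials on $\widehat{M}$.
It vanishes on $M$, hence on $\widehat{M}$. Therefore
$\widehat{M}=\overline\Omega$.
\end{proof}

\section{An Exceptional Graph}\label{section:example}
We now prove Theorem \ref{theorem:example}. The idea of rotating a half
plane as $|w|$ varies comes from the worm domain \cite{DF}. A second,
opposite rotation will make our manifold a graph. For $w\in\C$ put
\[s=|w|^2-2,\qquad u=1-s^2,\qquad\alpha=2\arctan s,\]
so that $e^{i\alpha}=(1+is)/(1-is)$ and $\cos\alpha=u/(1+s^2)$. Define
\[M=\{(\zeta_1,\zeta_2,w)\in\C^3\,;\,\zeta_1=u+ie^{i\alpha}t_1,\
\zeta_2=u+ie^{-i\alpha}t_2,\ t_1,t_2\in\R\}.\]
The function $w$ is a submersion of $M$ onto $\C$ whose fibres are totally
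real planes, so $M$ is generic. In the linear coordinates
$z_1=\zeta_1-i\zeta_2$, $z_2=\zeta_2-i\zeta_1$, with $x_j=\re z_j$, we have
\[x_1+ix_2=\zeta_1+i\bar\zeta_2=(1+i)u+e^{i\alpha}(t_2+it_1)
\quad\text{on }M.\]
Solving for $t_1$ and $t_2$ exhibits $M$ as a graph $y=h(x,w)$. Each
component of $h$ is a polynomial divided by a power of $1+s^2$. In
particular, $Dh$ has polynomial growth.

\begin{lemma}
$M$ is minimal at every point.
\end{lemma}

\begin{proof}
Let $S\subset M$ be a nonempty submanifold with $T^c_qM\subset T_qS$ for all
$q\in S$. We show that $\dim S=4$. Since $dw\neq0$ on $T^cM$, we may replace
$S$ by a nonempty open part on which $w\neq0$. There we use the coordinates
$(t_1,t_2,s,\theta)$, where $\theta=\arg w$. The vector field
\[(s+2)\Bigl(\partial_s+i(u'e^{-i\alpha}-\alpha't_1)\partial_{t_1}
+i(u'e^{i\alpha}+\alpha't_2)\partial_{t_2}\Bigr)+\frac i2\,\partial_\theta\]
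annihilates $\zeta_1$, $\zeta_2$ and $w$. Its real and imaginary parts are
thus tangent to $S$.

Let $G=4(\arctan s-s)$, so that $G'=u'\sin\alpha$, and replace $t_1,t_2$ by
$\tau_1=t_1-G$ and $\tau_2=t_2+G$. The real part becomes $(s+2)\partial_s$.
The imaginary part becomes
\[Y=\tfrac12\partial_\theta+a(s)P+b(s)Q,\qquad
P=\partial_{\tau_1}+\partial_{\tau_2},\qquad
Q=\tau_2\partial_{\tau_2}-\tau_1\partial_{\tau_1},\]
where $a=(s+2)(u'\cos\alpha-\alpha'G)$ and $b=(s+2)\alpha'$. As
$s\to\infty$, we have $a\sim2s^2$ and $b\sim2/s$. The real analytic
functions $1,a,b$ are therefore linearly independent. It follows that, at
each $s$, the vectors $(a^{(k)}(s),b^{(k)}(s))$, $k\geq1$, span $\R^2$.

The fields $(\ad\partial_s)^kY=a^{(k)}P+b^{(k)}Q$ are tangent to $S$. Hence
so are $P$ and $Q$, and so is $[P,Q]=\partial_{\tau_2}-\partial_{\tau_1}$.
The four fields $\partial_s$, $Y$, $P$, $[P,Q]$ are independent, and
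$\dim S=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:example}]
On $M$ we have $\re(e^{-i\alpha}\zeta_1)=u^2/(1+s^2)\geq0$. Using the
principal logarithm, we obtain a continuous branch
\[\log\zeta_1=i\alpha+\operatorname{Log}(e^{-i\alpha}\zeta_1)\]
on $M\cap\{\zeta_1\neq0\}$, with $|\im\log\zeta_1|\leq3\pi/2$. With this
branch, put $f=\exp(-\zeta_1^{-1/4})$, and let $f=0$ where $\zeta_1=0$. Then
\[|f|\leq\exp\bigl(-\cos(3\pi/8)\,|\zeta_1|^{-1/4}\bigr).\]
Every derivative of $f$ is locally $O(|\zeta_1|^k)$ for every $k$, so $f$ is
$C^\infty$ on $M$. On the dense set where $\zeta_1\neq0$, it is locally a
holomorphic function of $\zeta_1$. Hence $f$ is CR on $M$.

Let $K=\{(u,u,w)\,;\,|s|\leq\sqrt2\}\subset M$, and let $F$ be holomorphic
near $K$. The mean value
\[m(s)=\frac1{2\pi}\int_0^{2\pi}
F\bigl(1-s^2,\,1-s^2,\,\sqrt{s+2}\,e^{i\theta}\bigr)\,d\theta\]
is real analytic near $[-\sqrt2,\sqrt2]$. For small $s>0$, the annulus
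\[\{(1-s^2,1-s^2,w)\,;\,2-s\leq|w|^2\leq2+s\}\]
lies in the domain of $F$, and Cauchy's theorem gives $m(s)=m(-s)$. By
analytic continuation, $m(\sqrt2)=m(-\sqrt2)$.

On the two circles $s=\pm\sqrt2$ of $K$ we have $\zeta_1=-1$ and
$\pi/2<\pm\alpha<\pi$, so $\log\zeta_1=\pm i\pi$. There $f$ takes the
constant values $\exp((-1\pm i)/\sqrt2)$. Comparing mean values, we conclude
that
\[\max_K|F-f|\geq e^{-1/\sqrt2}\sin(1/\sqrt2)>0\]
for every such $F$.
\end{proof}

\begin{remark}
Theorem \ref{theorem:main} bounds the size of the exceptional set but does
not decide whether a prescribed manifold belongs to it. In particular, it
does not contain the theorems of \cite{BD} and \cite{BJ}, and it does not
settle the Mergelyan problem for an individual weakly pseudoconvex domain.
Theorem \ref{theorem:example} shows that being a minimal algebraic graph is
not enough to rule out an exception.
\end{remark}

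\end{document}
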